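# Exact critical lines of bidirectional and multilayer associative memories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase diagram of the bidirectional associative memory (BAM) at high load is known from calculations that assume replica symmetry or one step of its breaking. Here we study its three critical lines without any ansatz, for the BAM and for every connected network of Hebbian layers with nonnegative couplings. The line between the paramagnetic and spin-glass phases is determined at all loads and layer sizes, and the transition across it is shown to be continuous. The two first-order retrieval lines are determined to leading order at small load, together with the free energy landscape of the Mattis magnetizations. In this regime each architecture behaves as a Hopfield model with an explicit effective number of neurons. As a consequence, suitably balanced deep networks match the Hopfield capacity near the critical temperature while using a small fraction of its weights.

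## I. Introduction

The theory of Amit, Gutfreund and Sompolinsky (AGS) [1] divides the load–temperature plane of the Hopfield model into a paramagnetic (P), a spin-glass (SG), a metastable-retrieval (MR) and a retrieval (R) region. Kosko's BAM [2] stores pairs of patterns on two layers, and it displays the same four regimes. After the replica studies [3,4], Barra, Catania, Decelle and Seoane [5] obtained its phase diagram at all temperatures and layer asymmetries. They located the P-SG line by linearizing the replica symmetric (RS) equations, and the two retrieval lines by solving those equations numerically. They also asked how storage changes when more layers are added. Mean-field treatments of such networks can be found in [6,7].

Much more has been proved for a single layer. The Hopfield free energy equals its annealed value for $T>1+\sqrt\alpha$ [8,9], where its fluctuations are also known [10]. Retrieval occurs for $\alpha\le c(1-T)^2$ with some small constant $c$ [11]. Recently, Ali, Boursier, Chen, Ho, Issa and Mourrat [12] proved a variational formula at all loads and temperatures (see also [13]), building on the solution of non-convex spin glasses such as [14]. They state as an expectation that retrieval sets in at $1-T\simeq2.6\sqrt\alpha$ for small $\alpha$, as AGS predicted.

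These treatments rest on a real Hubbard–Stratonovich transformation. The BAM energy is an indefinite quadratic form, so the corresponding transformation is complex and yields no probability measure. To our knowledge, none of the critical lines of the BAM has been established rigorously.

In this paper we prove two results. The first is that the P-SG line of [5] is exact, and we extend it to any number of layers. The second gives both retrieval lines at small load with their sharp constants. For one layer, it confirms the location of the retrieval transition expected in [12].

Section II defines the networks. Section III states the results and derives the critical lines from them. Section IV compares different architectures with the Hopfield model, and Section V concludes. The proofs of the two theorems occupy Appendices A–C.

## II. Model

There are $n$ layers. Layer $a$ contains $N_a=\lambda_aL$ Ising neurons $\sigma^a_i$, and the network stores $K=\alpha L$ patterns $\xi^{a,\mu}_i$ (integer parts are omitted). The pattern components are independent and uniform on $\{-1,1\}$, unless stated otherwise. The Hamiltonian is

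$$
H(\sigma)=-\frac12\sum_{\mu=1}^K x_\mu^{T}Gx_\mu,\qquad x^a_\mu(\sigma)=\frac1{\sqrt{N_a}}\sum_{i=1}^{N_a}\xi_i^{a,\mu}\sigma_i^a. \tag{1}
$$

Thus $x_\mu^a/\sqrt{N_a}$ is the Mattis magnetization of layer $a$.

The $n\times n$ matrix $G$ encodes the architecture. It is symmetric and irreducible, has nonnegative entries, and is normalized to have largest eigenvalue $1$. By the Perron–Frobenius theorem this eigenvalue is simple, its unit eigenvector $e$ has positive entries, and $\|G\|=1$.

The BAM of [5] corresponds to $G=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ and $(\lambda_1,\lambda_2)=(\gamma,\bar\gamma)$, with $\bar\gamma=1/\gamma$. The Hopfield model is the case $n=1$.

With $\beta=1/T$, and $\mathbb E_\sigma$ the uniform average over configurations, we set

$$
Z=\mathbb E_\sigma e^{-\beta H(\sigma)},\qquad \mathcal A_L=\frac1L\,\mathbb E\log Z. \tag{2}
$$

The Boltzmann average, over one or several replicas, is denoted by $\omega$. The overlaps of two replicas are $q_a=\sigma^a\cdot\tau^a/N_a$. The letters $c,C$ denote positive constants independent of $L$.

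## III. Equilibrium analysis in the high-load regime

### A. Basic setting

For $\beta<1$ define

$$
\Sigma=(I-\beta G)^{-1},\qquad \Gamma=\Sigma-I,\qquad \mathcal A_{\rm ann}=\frac\alpha2\log\det\Sigma. \tag{3}
$$

The last quantity is the annealed pressure, and it is also the value of the RS pressure when all order parameters vanish. The critical load is defined by

$$
\frac1{\alpha_c(\beta)}=\text{largest eigenvalue of }\Big(\frac{\Gamma_{ab}^2}{\sqrt{\lambda_a\lambda_b}}\Big)_{a,b\le n}. \tag{4}
$$

Since $\Gamma=\sum_{k\ge1}\beta^kG^k$, its entries are positive and increase with $\beta$. Hence $\alpha_c$ decreases from $\infty$ to $0$ on $(0,1)$, and the equation $\alpha=\alpha_c(\beta)$ defines a temperature $T_{\text{P-SG}}(\alpha)>1$.

### B. P-SG transition line

**Theorem 1.** *Fix $\beta<1$, and let the patterns be binary or standard Gaussian.*

*(i) If $\alpha\le\alpha_c$, then $\mathcal A_L\to\mathcal A_{\rm ann}$.*

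*(ii) There is $c>0$ such that, for all $\alpha>\alpha_c$,*

$$
\limsup_{L\to\infty}\mathcal A_L\le\mathcal A_{\rm ann}-c\min\{(\alpha-\alpha_c)^3,1\}. \tag{5}
$$

*(iii) For every $\delta>0$ there is $\alpha_\delta>\alpha_c$ such that $\mathbb E\,\omega(\max_a|q_a|\ge\delta)$ is exponentially small in $L$ whenever $\alpha<\alpha_\delta$. On the other hand, every interval $(\alpha_c,\alpha_1)$ contains a set of loads of positive measure at which the overlaps do not tend to zero.*

The transition is therefore continuous, and no first-order glass transition precedes it. The Mattis magnetizations vanish on both sides of the line, by Eq. (B2) below.

For the BAM, $\alpha$ times the matrix in (4) is similar to the Jacobian found in [5]. Its determinant is negative, so only one of its eigenvalues can equal $1$. Writing out this condition gives, for every $\alpha$ and $\gamma$,

$$
T_{\text{P-SG}}=\sqrt{1+\theta},\qquad \theta^3-\alpha(\gamma+\bar\gamma+\alpha)\,\theta-2\alpha^2=0, \tag{6}
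$$

where $\theta$ is the unique positive root. At $\gamma=1$ the cubic factorizes, and one recovers the closed expression of [5].

The plain second moment method cannot prove (i): for Gaussian patterns $\mathbb EZ^2$ is infinite as soon as $\beta\geq1/2$. We first restrict the empirical covariance of the vectors $x_\mu$, in the spirit of the noise conditioning of [15] (see [16] for related two-view detection problems). The new ingredient is a matrix inequality that controls the restricted moment at all overlaps, although $G$ is indefinite. Part (ii) comes from rotating two nearly orthogonal configurations into each other. The use of nearly orthogonal samples is inspired by [17].

### C. Retrieval lines

We now turn to the corner $(\alpha,T)=(0,1)$, where the three lines meet. Define

$$
N_*=\Big(\sum_a\frac{e_a^4}{N_a}\Big)^{-1},\qquad \varepsilon=\sqrt{\frac K{N_*}},\qquad y_\mu(\sigma)=\frac{e\cdot x_\mu(\sigma)}{\sqrt{\varepsilon N_*}}. \tag{7}
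$$

Here $\varepsilon$ is a constant times $\sqrt\alpha$, and $y_\mu$ is a combination of the Mattis magnetizations of pattern $\mu$, measured in units of $\alpha^{1/4}$. We put $T=1-t\varepsilon$ with $t>0$ fixed. For $u\ge0$ let

$$
\Phi_t(u)=\min_{0<g\le1}\Big\{\frac14\Big(t+g+\frac1g\Big)^2-\frac u{2g}-\frac{g^2}4+\frac12\log g\Big\},\qquad \Psi_t(u)=\Phi_t(u)+\frac{u^2}6. \tag{8}
$$

For $v\in\mathbb R^K$ let

$$
F_t(v)=\Phi_t(|v|^2)+\frac16\sum_\mu v_\mu^4,\qquad \mathcal I_t(v)=\max_u\Psi_t(u)-F_t(v)\ \ge0. \tag{9}
$$

**Theorem 2.** *Fix $t,\delta>0$. For all sufficiently small $\alpha>0$, the following holds with probability tending to one as $L\to\infty$. For every set $\mathcal S\subset\mathbb R^K$, with $\mathcal S^\delta$ its $\delta$-neighbourhood in the norm $\|\cdot\|_\infty$,*

$$
\frac1K\log\omega(y\in\mathcal S)\le\delta-\min\Big\{\inf_{\mathcal S^\delta}\mathcal I_t,\ \frac1\delta\Big\}. \tag{10}
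$$

*For every $v$ with $|v|\le1/\delta$,*

$$
\frac1K\log\omega(\|y-v\|_\infty\le\delta)\ge-\mathcal I_t(v)-\delta. \tag{11}
$$

So $\mathcal I_t$ is the free energy landscape of the magnetizations, mixtures of patterns included. It remains to find its minima.

The $g$-derivative of the bracket in (8) is $[u-(1-g^2)(t+1/g)]/(2g^2)$. The minimizer $g=g(u)$ is therefore unique, decreases from $g(0)=1$ to $0$, and satisfies

$$
u=(1-g^2)\Big(t+\frac1g\Big),\qquad \Phi_t'(u)=-\frac1{2g}\le-\frac12. \tag{12}
$$

It follows that $\Psi_t'(u)=(gu-\frac32)/(3g)$ has the sign of $t-\tau(g)$, where

$$
\tau(g)=\frac{1+2g^2}{2g(1-g^2)}.
$$

The derivative of $\tau$ has the sign of $2g^4+5g^2-1$. Thus $\tau$ has a single minimum on $(0,1)$, equal to

$$
t_M=\tau(g_M)\approx1.95,\qquad g_M^2=\frac{\sqrt{33}-5}4. \tag{13}
$$

For $t\le t_M$ the function $\Psi_t$ is strictly decreasing. For $t>t_M$ it has exactly two local maxima, at $0$ and at $u_t=3/(2g_t)$, where $g_t$ is the smaller root of $\tau(g)=t$.

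The difference $\Psi_t(u_t)-\Psi_t(0)$ is negative near $t_M$. Its $t$-derivative $(g_t+1/g_t-2)/2$ is positive and increasing. The difference therefore changes sign exactly once, at

$$
t_R=\tau(g_R)\approx2.60,\qquad \frac{(1-g_R)(1+2g_R^2)}{1+g_R}=\frac12+g_R^2(1-2\log g_R),\qquad g_R<g_M. \tag{14}
$$

These are the constants that AGS obtained from the RS theory of the Hopfield model [1]. Let $v^{\pm\mu}$ be the vector with entry $\pm\sqrt{u_t}$ at position $\mu$ and zeros elsewhere.

**Corollary.** *Fix $t>0$, take $\delta$ small and then $\alpha$ small. There is $c>0$ such that the following holds with probability tending to one.*

*(MR-SG line.) If $t>t_M$, every pattern is a trap:*

$$
\omega(\delta<\|y-v^{\pm\mu}\|_\infty\le2\delta)\le e^{-cK}\,\omega(\|y-v^{\pm\mu}\|_\infty\le\delta).
$$

*If $t\le t_M$, the landscape $\mathcal I_t$ has no local minimum other than $v=0$.*

*(R-MR line.) If $t>t_R$, the $2K$ sets $\{\|y-v^{\pm\mu}\|_\infty\le\delta\}$ together have Boltzmann weight at least $1-e^{-cK}$. If $t<t_R$, the set $\{\|y\|_\infty\le\delta\}$ has weight at least $1-e^{-cK}$.*

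*Proof.* Write $v=(v_\mu,v')$ with $\|v'\|_\infty\le1$. By (12), $F_t(v)\le\Psi_t(v_\mu^2)-|v'|^2/3$. So $v^{\pm\mu}$ is a strict local maximum of $F_t$, uniformly in $K$. Theorem 2, applied with a smaller $\delta$, gives the first claim.

On a sphere, the only local maxima of $\sum_\mu v_\mu^4$ have a single nonzero entry. A nonzero local maximum of $F_t$ thus gives one of $\Psi_t$, which proves the second claim.

Finally, with $u=|v|^2$ we have $F_t(v)\le\Psi_t(u)-u(u-\|v\|_\infty^2)/6$. If $\mathcal I_t(v)$ is small, then $u$ is close to the global maximizer of $\Psi_t$, and a single entry carries almost all of $u$ when that maximizer is positive. Now apply (10). ∎

The trap estimate has a direct dynamical meaning. Start the sequential Glauber dynamics from the Boltzmann measure conditioned on the inner set. By stationarity of $\omega$, it reaches the surrounding shell within $k$ steps with probability at most $ke^{-cK}$.

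For the BAM, $\varepsilon=\frac12\sqrt{\alpha(\gamma+\bar\gamma)}$. To leading order as $\alpha\to0$, the two retrieval lines are therefore

$$
1-T_{\text{MR-SG}}\simeq\frac{t_M}2\sqrt{\alpha(\gamma+\bar\gamma)},\qquad 1-T_{\text{R-MR}}\simeq\frac{t_R}2\sqrt{\alpha(\gamma+\bar\gamma)}. \tag{15}
$$

This quantifies the loss of retrieval with asymmetry that was observed numerically in [5].

## IV. Understanding the role of depth: comparison with the Hopfield model

As $\beta\to1$ we have $\Gamma=ee^T/(1-\beta)+O(1)$, so (4) gives $T_{\text{P-SG}}=1+\varepsilon+o(\varepsilon)$. At small load, all three lines are thus those of a Hopfield model with $N_*$ neurons. In particular, the number of patterns that can be retrieved just below $T=1$ is asymptotically $N_*(1-T)^2/t_M^2$.

Let $N_{\rm tot}=\sum_aN_a$. Since $\sum_ae_a^2=1$, the Cauchy–Schwarz inequality gives

$$
N_*\le N_{\rm tot},\qquad\text{with equality if and only if } N_a\propto e_a^2. \tag{16}
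$$

No architecture beats the fully connected network in this regime, but every architecture matches it when its layers have the right sizes. Three examples illustrate this.

- For the BAM, $N_*=4N_1N_2/(N_1+N_2)$. The symmetric BAM loses no capacity near $T=1$, in contrast with the RS prediction at $T=0$ [5].
- A ring of $n\ge3$ equal layers with equal couplings has $N_*=N_{\rm tot}$. It uses $N_{\rm tot}^2/n$ weights, against about $N_{\rm tot}^2/2$ for the Hopfield model.
- An open chain with equal couplings has $e_a\propto\sin\frac{\pi a}{n+1}$. It attains equality in (16) when $N_a\propto\sin^2\frac{\pi a}{n+1}$.

This answers the question on additional layers raised in [5], for fixed depth and small load. The number of patterns per weight can be made to grow linearly with the depth, at no cost in capacity to leading order.

## V. Conclusions

We have determined the paramagnetic phase of the BAM and of its multilayer extensions exactly, and their retrieval lines to leading order at small load. No assumption on the overlap distribution was used.

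Two limitations should be stated. Theorem 2 resolves magnetizations only on the scale $\alpha^{1/4}$, and it does not give the retrieval lines at a fixed load or the capacity at $T=0$. Moreover, we have not determined how replica symmetry breaks inside the spin-glass phase. These questions are left open here.

## Appendix A: A matrix inequality

Let $B$ be symmetric with $\|B\|<1$, and put $\Sigma=(I-B)^{-1}$ and $\Gamma=\Sigma-I$. Let $Q=\mathrm{diag}(q_a)$ with $|q_a|\le1$. Call a symmetric matrix $B'$ *admissible* if $(I\pm Q)^{1/2}B'(I\pm Q)^{1/2}<I$ for both signs. For such $B'$ define

$$
\mathcal F(Q,B')=-\frac12\sum_\pm\log\det\big(I-B'(I\pm Q)\big)+\mathrm{tr}\,(B-B')\Sigma-\log\det\Sigma.
$$

**Lemma 1.** *For every $Q$ there is an admissible $B'$ with $\|B'\|\le3/2$ and*

$$
\mathcal F(Q,B')\le\frac12\sum_{a,b}\Gamma_{ab}^2\Big(|q_aq_b|+\frac{q_a^2q_b^2}{48}\Big). \tag{A1}
$$

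*Proof.* **The minimizer.** Suppose first that $0<Q<I$. Admissibility then means $B'<(I+Q)^{-1}$. The function $\mathcal F(Q,\cdot)$ has positive definite Hessian, and diverges at the boundary of this domain and at infinity. It has a unique minimizer $B'$, which is smooth in $Q$. Call the minimum $f(Q)$.

With $R_\pm=(I\pm Q)^{-1}-B'$, stationarity reads $2\Sigma=R_+^{-1}+R_-^{-1}$. Since $R_->R_+$, we get $R_+\le\Sigma^{-1}\le2I$. Therefore

$$
0<I-B'=R_++Q(I+Q)^{-1}\le\tfrac52I. \tag{A2}
$$

In particular $\|B'\|\le3/2$ and $\Sigma':=(I-B')^{-1}\ge\frac25I$.

Put $\Gamma'=\Sigma'-I$, $A=Q^{1/2}\Gamma Q^{1/2}$, $A'=Q^{1/2}\Gamma'Q^{1/2}$ and $U=Q+A'$. We have

$$
I-B'(I\pm Q)=(I-B')(I\mp\Gamma'Q). \tag{A3}
$$

As $B'$ is admissible for $sQ$ for all $s\in[0,1]$, this implies $\|A'\|<1$. It also gives

$$
\mathcal F=-\tfrac12\log\det(I-A'^2)+\log\det U+\mathrm{tr}\,U^{-1}(Q+A)-n-\log\det(Q+A).
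$$

Let $Y=A'(I-A'^2)^{-1}$. Stationarity in $A'$ and the envelope theorem yield

$$
A=A'+UYU,\qquad \frac{d}{ds}f(sQ)\Big|_{s=1}=\mathrm{tr}\,A'Y. \tag{A4}
$$

**The derivative bound.** From $Y=A'+A'YA'$ and (A4) we obtain

$$
A-Y=QYQ+QYA'+A'YQ,\qquad \mathrm{tr}\,Y^2=\mathrm{tr}\,A'Y+\mathrm{tr}(A'Y)^2.
$$

Insert these into $\mathrm{tr}A^2=\mathrm{tr}(A-Y)^2+2\,\mathrm{tr}\,Y(A-Y)+\mathrm{tr}\,Y^2$. The result is the identity

$$
\mathrm{tr}\,A'Y=\mathrm{tr}A^2-\mathrm{tr}(A-Y)^2+2\,\mathrm{tr}(QY)^2-\mathrm{tr}\big((2Q+A')Y\big)^2.
$$

Now $2Q+A'=Q^{1/2}(I+\Sigma')Q^{1/2}\ge\frac75Q$, and $M\mapsto\mathrm{tr}(MY)^2$ is increasing on positive matrices. The last trace is thus at least $\frac{49}{25}\mathrm{tr}(QY)^2$. Maximizing over each entry of $Y$,

$$
\mathrm{tr}\,A'Y\le\sum_{a,b}\Big[2A_{ab}Y_{ab}-\Big(1-\frac{q_aq_b}{25}\Big)Y_{ab}^2\Big]\le\sum_{a,b}\Gamma_{ab}^2\,q_aq_b\Big(1+\frac{q_aq_b}{24}\Big).
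$$

Apply this at $sQ$, divide by $s$, and integrate over $s\in(0,1]$. Since $f(sQ)\le\mathcal F(sQ,B)\to0$ as $s\to0$, we obtain (A1).

**Signs.** Let $Q=J|Q|$, with $J$ a diagonal matrix of signs and $0<|Q|<I$. Take the minimizer $B'$ associated with $|Q|$. Then $\Gamma'Q$ is similar to $A'J$, which has norm less than one. By (A3) and continuity along $sQ$, the matrix $B'$ is admissible for $Q$. Hölder's inequality for Schatten norms gives

$$
-\log\det\big(I-(A'J)^2\big)=\sum_{k\ge1}\frac{\mathrm{tr}(A'J)^{2k}}k\le\sum_{k\ge1}\frac{\mathrm{tr}A'^{2k}}k.
$$

Hence $\mathcal F(Q,B')\le f(|Q|)$.

**Remaining cases.** Approximate $Q$ by matrices with $0<|Q|<I$, and take a limit point of the bounded matrices $B'$. Both determinants in $\mathcal F$ are bounded above, so (A1) keeps them away from zero. The limit point is therefore admissible and satisfies (A1). ∎

## Appendix B: Proof of Theorem 1

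Put $B=\beta G$. Subsections 1 and 2 use only $\|B\|<1$. With Gaussian patterns, they apply equally when each $\sigma^a$ is uniform on the sphere of radius $\sqrt{N_a}$.

### 1. Adding one pattern

If a random vector $X\in\mathbb R^d$ satisfies $\mathbb Ee^{p\cdot X}\le e^{|p|^2/2}$ for all $p$, Gaussian linearization gives

$$
\mathbb E\,e^{\kappa|X|^2/2}\le(1-\kappa)^{-d/2},\qquad 0\le\kappa<1. \tag{B1}
$$

For fixed $\sigma$, the vector $x_\mu$ satisfies this hypothesis. Its law does not depend on $\sigma$, and converges to the standard Gaussian law. By uniform integrability, $L^{-1}\log\mathbb EZ\to\mathcal A_{\rm ann}$.

Let $\omega'$ be the Boltzmann average without pattern $\mu$. Adding that pattern changes $\log Z$ by $\Delta=\log\omega'(e^{x_\mu^TBx_\mu/2})$. By (B1) and Jensen's inequality, $\mathbb Ee^{\pm\Delta}\le C$, conditionally on the other patterns. This has three consequences.

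*Concentration.* Bernstein's inequality for the martingale that reveals the patterns one at a time gives

$$
\mathbb P(|\log Z-\mathbb E\log Z|\ge sL)\le2e^{-c\min(s,s^2)L}.
$$

*Monotonicity.* The gap $d_K=\log\mathbb EZ-\mathbb E\log Z$ satisfies $d_{K+1}-d_K=\log\mathbb Ee^\Delta-\mathbb E\Delta\in[0,C]$.

*Moments.* For small $\kappa>0$, the Cauchy–Schwarz inequality gives

$$
\mathbb E\,\omega\big(e^{\kappa|x_\mu|^2/2}\big)\le\Big(\mathbb E\,\omega'\big(e^{\kappa|x_\mu|^2+x_\mu^TBx_\mu/2}\big)\Big)^{1/2}\big(\mathbb Ee^{-\Delta}\big)^{1/2}\le C. \tag{B2}
$$

### 2. Restricted second moment

Let $Z_\eta$ be the contribution to $Z$ of the configurations with $\|K^{-1}\sum_\mu x_\mu x_\mu^T-\Sigma\|\le\eta$. Fix $\sigma$ and tilt the law of the patterns by $e^{-\beta H}$. The $x_\mu$ are then i.i.d., their covariance tends to $\Sigma$, and $x_\mu x_\mu^T$ has bounded exponential moments. Hence, for large $L$,

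$$
\mathbb E(Z-Z_\eta)\le e^{-c(\eta)K}\,\mathbb EZ. \tag{B3}
$$

Take two configurations $\sigma,\tau$ with overlap matrix $Q$, and an admissible $B'$. The vectors $(x_\mu(\sigma)\pm x_\mu(\tau))/\sqrt2$ are independent, with covariances $I\pm Q$. They are sub-Gaussian with the same variance proxies. The central limit theorem and (B1) give, locally uniformly in $Q$,

$$
\mathbb E\exp\Big[\tfrac12x_\mu(\sigma)^TB'x_\mu(\sigma)+\tfrac12x_\mu(\tau)^TB'x_\mu(\tau)\Big]\to\prod_\pm\det\big(I-B'(I\pm Q)\big)^{-1/2}.
$$

Suppose both configurations satisfy the restriction. Replacing $B$ by $B'$ in their joint weight then changes the exponent by $K\,\mathrm{tr}(B-B')\Sigma+O(\eta K)$. Their expected joint weight is thus at most

$$
\exp\big[2L\mathcal A_{\rm ann}+K\mathcal F(Q,B')+C\eta K+o(L)\big].
$$

Under the uniform measure, the overlap $q_a$ has a large deviation rate at least $\lambda_a(q_a^2/2+q_a^4/12)$, both on the cube and on the sphere. By (4), $\sum_{a,b}\Gamma_{ab}^2p_ap_b\le\alpha_c^{-1}\sum_a\lambda_ap_a^2$ for all vectors $p$.

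Let $\mathcal Q\subset[-1,1]^n$ be closed, and let $Z_\eta^{(2)}(\mathcal Q)$ be the part of $Z_\eta^2$ with overlaps in $\mathcal Q$. Cover $\mathcal Q$ by finitely many small neighbourhoods, and use Lemma 1 in each. This gives

$$
\limsup\frac1L\log\mathbb EZ^{(2)}_\eta(\mathcal Q)\le2\mathcal A_{\rm ann}+C\eta+\max_{q\in\mathcal Q}\sum_a\lambda_a\Big[\frac\alpha{\alpha_c}\Big(\frac{q_a^2}2+\frac{q_a^4}{96}\Big)-\frac{q_a^2}2-\frac{q_a^4}{12}\Big]. \tag{B4}
$$

For $\alpha\le\alpha_c$ the maximum is at most zero. By the Paley–Zygmund inequality and (B3), $Z\ge\mathbb EZ/4$ with probability at least $e^{-C\eta L-o(L)}$. Concentration then forces $\liminf\mathcal A_L\ge\mathcal A_{\rm ann}-C\sqrt\eta$. Letting $\eta\to0$ and using Jensen's upper bound proves (i).

For the first half of (iii), take $\mathcal Q=\{\max_a|q_a|\ge\delta\}$ and note that

$$
\omega(q\in\mathcal Q)\le Z_\eta^{(2)}(\mathcal Q)/Z^2+2(Z-Z_\eta)/Z.
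$$

The maximum in (B4) is at most $-c\delta^4+C(\alpha-\alpha_c)_+$. By (i), monotonicity and concentration, for any $s>0$ we have

$$
L^{-1}\log Z\ge\mathcal A_{\rm ann}-C(\alpha-\alpha_c)_+-s
$$

outside an event of exponentially small probability. Choose $\eta$ small compared with $\delta^4$. Then choose $\alpha_\delta-\alpha_c$ and $s$ small compared with both $\delta^4$ and $c(\eta)$. The claim follows from (B3) and (B4).

### 3. Beyond the critical load

**Reduction to spheres.** We first replace the binary pattern components by Gaussian ones, one at a time, following Lindeberg's method [18]. The third derivative of $\log Z$ with respect to $\xi_i^{a,\mu}$ is bounded by $CL^{-3/2}\omega(1+|x_\mu|^3)$. The bound (B2) holds for all the intermediate arrays, since their entries are independent and sub-Gaussian with variance proxy one. The total change in $\mathbb E\log Z$ is thus $O(L^{1/2})$.

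Gaussian patterns are invariant under rotations of each layer. Averaging over these rotations and using Jensen's inequality shows that $\mathcal A_L$ is at most the pressure $\mathcal A_L^{\rm sph}$ of the spherical model.

**Rotating two configurations.** For a diagonal matrix $0<r\le I$, consider the model on the spheres $|\sigma^a|^2=r_aN_a$. It is the spherical model with $B$ replaced by $r^{1/2}Br^{1/2}$. Let $Z(r)$, $\omega_r$, $\Gamma(r)$ and $\alpha_c(r)$ be the corresponding objects, and set

$$
V(r)=\sum_a\frac{\lambda_a}2\log r_a-\frac\alpha2\log\det(I-Br).
$$

Note that $V(I)=\mathcal A_{\rm ann}$. We claim that

$$
\alpha\le\alpha_c(r)\quad\Longrightarrow\quad\limsup\mathcal A_L^{\rm sph}\le2V\Big(\frac{I+r}2\Big)-V(r). \tag{B5}
$$

By Subsection 2, the model at radii $r$ has the annealed pressure and vanishing overlaps. The operator norm of $\omega_r(\tau^a\tau^{aT})/N_a$ is at most its Frobenius norm, which tends to zero with the overlaps. Consequently, for any $\delta>0$ and with high probability, independent samples $\sigma\sim\omega_I$ and $\tau\sim\omega_r$ satisfy $|\sigma^a\cdot\tau^a|\le\delta N_a$ for all $a$ with probability at least $1/2$.

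Thicken the spheres into shells in which $|\sigma^a|^2$ and $|\tau^a|^2$ range over intervals of length one. With high probability the quadratic form $H$ has bounded operator norm, so this changes energies by $O(1)$. The shell at radii $r$ has volume $\exp[\sum_a\frac{N_a}2\log(2\pi\mathrm e\,r_a)+o(L)]$.

Let $\mathcal J$ be the Lebesgue integral of $e^{-\beta H(\sigma)-\beta H(\tau)}$ over the nearly orthogonal pairs in the two shells. Put $\ell=\frac12\log(2\pi\mathrm e)\sum_a\lambda_a$. The preceding remarks and concentration give, with high probability,

$$
L^{-1}\log\mathcal J\ge\mathcal A_L^{\rm sph}+V(r)+2\ell-o(1).
$$

The map $(\sigma,\tau)\mapsto(\sigma+\tau,\sigma-\tau)/\sqrt2$ preserves Lebesgue measure and $H(\sigma)+H(\tau)$. Both new configurations have normalized squared radii within $2\delta$ of $(1+r_a)/2$. So $\mathcal J$ is at most the square of the integral of $e^{-\beta H}$ over this thicker shell. Computing the expectation of that integral and using Markov's inequality,

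$$
L^{-1}\log\mathcal J\le2V\big((I+r)/2\big)+2\ell+C\delta+o(1)
$$

with high probability. Letting $\delta\to0$ proves (B5).

**Choice of the radii.** Let $p^0$ be the positive vector with $\alpha_c\sum_b\Gamma_{ab}^2p^0_b=\lambda_ap^0_a$. Set $r_a(s)=1-sp_a^0$ and $\varrho(s)=1/\alpha_c(r(s))$.

The eigenvalue $\varrho(s)$ is simple, hence smooth in $s$. Each entry of $\Gamma(r)$ is a series with nonnegative coefficients in the $\sqrt{r_a}$ and no constant term, so $\varrho'(0)<0$. For $\alpha$ slightly above $\alpha_c$, define $s_0$ by $\alpha\varrho(s_0)=1$. It is of order $\alpha-\alpha_c$.

With $p_a(s)=p^0_a/r_a(s)$, direct differentiation gives

$$
\frac{d^2}{ds^2}V(r(s))=\frac\alpha2\sum_{a,b}\Gamma(r(s))_{ab}^2\,p_ap_b-\frac12\sum_a\lambda_ap_a^2.
$$

The vector $p(s)$ is within $O(s)$ of the maximizer of the Rayleigh quotient that defines $\varrho(s)$. Its quotient is therefore $\varrho(s)+O(s^2)$. On $[0,s_0]$ the second derivative is then at least $c(s_0-s)-Cs_0^2$, and for small $s_0$

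$$
V(I)+V(r(s_0))-2V(r(s_0/2))=\int_0^{s_0}\min(s,s_0-s)\,\frac{d^2V}{ds^2}\,ds\ge c\,s_0^3.
$$

Together with (B5), this proves (5) near $\alpha_c$. Monotonicity of $d_K$ extends it to all larger loads.

**Spin-glass order.** Suppose the overlaps tend to zero at some load. Two replicas then see asymptotically independent vectors $x_\mu$ for a new pattern. Truncating $e^{x^TBx/2}$ and computing a variance shows that $e^\Delta-\mathbb Ee^\Delta\to0$ in probability. Since $\mathbb Ee^{\pm\Delta}\le C$, it follows that $d_{K+1}-d_K\to0$.

If this held at almost every load in $(\alpha_c,\alpha_1)$, then (i) and dominated convergence would give $d_K=o(L)$ at load $\alpha_1$. This contradicts (ii), and completes the proof of (iii). ∎

## Appendix C: Proof of Theorem 2

Fix $t$ and a large radius $R$. In this appendix, $o(1)$ denotes a quantity whose upper limit in absolute value as $L\to\infty$ tends to zero as $\alpha\to0$. All estimates hold on an event whose probability tends to one as $L\to\infty$. Recall that $K$ is a constant times $\varepsilon^2L$.

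### 1. Estimates on the patterns

Let $\xi_i^a\in\{-1,1\}^K$ collect the pattern components at one site, and let $S_a=N_a^{-1}\sum_i\xi_i^a\xi_i^{aT}$. Standard norm bounds for sub-Gaussian matrices [19, Ch. 4], with a union bound over sets of sites $\mathcal U$, give

$$
\|S_a-I\|\le C\varepsilon,\qquad \max_{|\mathcal U|\le C\sqrt\varepsilon L}\Big\|N_a^{-1}\sum_{i\in\mathcal U}\xi_i^a\xi_i^{aT}\Big\|=o(1). \tag{C1}
$$

Let $\vartheta(h)=h^2/2-\log\cosh h$, and put $h_i=\sqrt\varepsilon\,\xi_i^a\cdot v$. Uniformly in $v$ in any fixed ball,

$$
\sum_i\vartheta(h_i)=N_a\varepsilon^2\Big(\frac{|v|^4}4-\frac{\|v\|_4^4}6\Big)+o(K),\qquad \sum_i(h_i-\tanh h_i)^2=o(K). \tag{C2}
$$

To see this, note that $\mathbb Eh_i^4=\varepsilon^2(3|v|^4-2\|v\|_4^4)$, so the expectations have the stated form up to $O(\varepsilon^3L)$. Both summands $\chi$ satisfy $0\le\chi(h)\le C\min(h^2,h^4)$ and $|\chi'(h)|\le2|h|$. In particular $\mathbb E\chi(h_i)^k\le k!\,C^k\varepsilon^{k+2}$ for $k\ge2$.

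By Bernstein's inequality, a deviation of size $\varepsilon^{5/2}L$ has probability at most $2e^{-c\varepsilon^{3/2}L}$. A net of mesh $\varepsilon^2$ in the ball has only $e^{C\varepsilon^2L\log(1/\varepsilon)}$ points. By (C1), moving to the nearest point of the net changes the sums by $O(\varepsilon^3L)$. This proves (C2).

Next define $W$ by $\sum_ae_a^2S_a=I+\varepsilon W$. The left side is a weighted sample covariance matrix. By the Marchenko–Pastur equation [20], the Stieltjes transform $g=\int(s-x)^{-1}d\nu(x)$ of the limiting spectral law $\nu$ of $W$ has inverse

$$
s(g)=\frac1g+\sum_a\frac{N_*e_a^4}{N_a}\,\frac{g}{1-\varepsilon g\,e_a^2N_*/N_a}.
$$

As $\alpha\to0$ this tends to $g+1/g$, so $\nu$ tends to the semicircle law on $[-2,2]$. The image of an interval on which $s'(g)<0$ lies outside the support of $\nu$ [21]. For large $L$, there are no eigenvalues in a compact interval outside that support [22]. Together with (C1), this gives $\lambda_{\max}(W)\le2+o(1)$.

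Fix $k$ and a compact subset of $(0,1)$. Let $g$ lie in that subset and put $s=g+1/g$. Let $J$ be a set of at most $k$ patterns, and let $v\in\mathbb R^J$ with $|v|\le R$. Write $W'$ for the minor of $W$ on $J^c$, and set $\mathcal R=(s-W')^{-1}$ and $j=W_{J^cJ}\,v$. Uniformly in these choices, and up to errors $o(1)$,

$$
\begin{gathered}
K^{-1}\log\det(s-W')=\tfrac12g^2-\log g,\qquad K^{-1}\mathrm{tr}\,\mathcal R=g,\qquad v^TW_{JJ}v=0,\\
j^T\mathcal Rj=|v|^2g,\qquad |\mathcal Rj|^2=\frac{|v|^2g^2}{1-g^2},\qquad \|\mathcal Rj\|_\infty=0.
\end{gathered} \tag{C3}
$$

The first two relations follow from eigenvalue interlacing. The third follows from Hoeffding's inequality for the entries of $W$.

For the others, condition on the patterns outside $J$. Then $j=M\phi$, where $\phi=\sum_{\mu\in J}v_\mu\xi^\mu$ has independent bounded entries of variance $|v|^2$. The matrix $M$ depends only on the patterns outside $J$, and by (C1)

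$$
MM^T=\varepsilon^{-2}\sum_a\frac{e_a^4}{N_a}(S_a)_{J^cJ^c}=\frac{I+O(\varepsilon)}K.
$$

The conditional means of $j^T\mathcal Rj$ and $|\mathcal Rj|^2$ are therefore as stated. By the Hanson–Wright and Hoeffding inequalities [19], any fixed deviation of these quadratic forms, or of a coordinate of $\mathcal Rj$, has probability $e^{-cK}$. A union bound over the polynomially many sets $J$ and coordinates, and over finite nets in $v$ and $g$, completes the proof of (C3).

### 2. Decoupling the leading mode

Write $x_\mu=(e\cdot x_\mu)e+X_\mu$ with $X_\mu\perp e$, and put $\varphi(X)=\frac\beta2\sum_\mu X_\mu^TGX_\mu$. Since the eigenvalue $1$ is simple, there is a fixed $b\in(0,1)$ with $\varphi(X)\le b|X|^2/2$ for small $\varepsilon$.

We linearize only the mode $e$. Introduce $z\in\mathbb R^K$ through the joint weight

$$
\exp\Big[-\frac\beta2|z|^2+\beta\sum_\mu z_\mu\,(e\cdot x_\mu)+\varphi(X)\Big],
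$$

whose $\sigma$-marginal is the Boltzmann measure. Put $z=\sqrt{\varepsilon N_*}\,\zeta$. Given $\sigma$, the vector $\zeta-y(\sigma)$ has independent centered Gaussian entries of variance $\varepsilon/(\beta K)$.

The probability that $\|\zeta-y\|_\infty>\eta$ is thus at most $2Ke^{-\eta^2K/(2\varepsilon)}$. As $\varepsilon\to0$ this is smaller than any fixed exponential in $K$. It therefore suffices to prove (10) and (11) for $\zeta$.

The density of $\zeta$ is proportional to

$$
\rho(\zeta)=\exp\Big[-\frac\beta2|z|^2+\sum_{a,i}\log\cosh h_i^a+\Lambda(m)\Big],\qquad h_i^a=\frac{\beta e_a}{\sqrt{N_a}}\,\xi_i^a\cdot z.
$$

Here $m=\tanh h$ and $\Lambda(m)=\log\mathbb E_{P_m}e^{\varphi(X)}$, where $P_m$ is the product measure on spins with means $m$.

**Lemma 2.** *Uniformly in $|\zeta|\le R$, we have $\Lambda(m)=\Lambda(0)+o(K)$. Moreover $|\Lambda(0)|\le CK$.*

*Proof.* Write $X=\mathsf A\sigma$, and let $\mathsf a_i$ be the columns of $\mathsf A$. Then $\|\mathsf A\|^2\le1+C\varepsilon$ and $|\mathsf a_i|^2\le CK/L$.

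Under $P_m$, the mean of $x^a\in\mathbb R^K$ is

$$
\beta e_aS_az-N_a^{-1/2}\sum_i\xi_i^a(h_i^a-\tanh h_i^a).
$$

By (C1) and (C2), it differs from $\beta e_az$ by a vector of squared norm $o(K)$. The projection orthogonal to $e$ removes $\beta e_az$, so $|\mathsf Am|^2=o(K)$.

Also $\sum_im_i^2\le C\varepsilon L$, so at most $C\sqrt\varepsilon L$ sites have $|m_i|>\varepsilon^{1/4}$. Using (C1), for every diagonal $D$ with $0\le D_{ii}\le|m_i|$,

$$
\|\mathsf AD\|=o(1),\qquad \sum_i|\mathsf a_i|^2|m_i|=o(K). \tag{C4}
$$

Let $P,P'$ be the measures $P_0,P_m$ in either order, and let $\Lambda_P,\Lambda_{P'}$ be the corresponding values of $\Lambda$. Centered spins are sub-Gaussian with variance proxy one. By (B1), $\log\mathbb E_Pe^{b'|X|^2/2}\le CK$ for a fixed $b'\in(b,1)$. With Jensen's inequality, this gives $|\Lambda_P|\le CK$.

Let $\pi\propto e^\varphi P$, and write $\mathrm{KL}$ for relative entropy. Then $\mathrm{KL}(\pi|P)=\mathbb E_\pi\varphi-\Lambda_P$, and the entropy inequality yields

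$$
\tfrac{b'}2\mathbb E_\pi|X|^2-CK\le\mathrm{KL}(\pi|P)\le\tfrac b2\mathbb E_\pi|X|^2+CK.
$$

Both $\mathbb E_\pi|X|^2$ and $\mathrm{KL}(\pi|P)$ are therefore $O(K)$.

We now transport $P$ to $P'$, independently at each site.

- From $P_0$ to $P_m$: replace $\sigma_i$ by $\mathrm{sign}\,m_i$ with probability $|m_i|$.
- From $P_m$ to $P_0$: flip a spin equal to $\mathrm{sign}\,m_i$ with probability $|m_i|/(1+|m_i|)$.

In both cases the new configuration $\sigma'$ satisfies

$$
\mathbb E[\sigma'|\sigma]-\sigma=\pm m-D(\sigma-\mathbb E_P\sigma),\qquad \mathrm{Var}(\sigma_i'|\sigma)\le4|m_i|,
$$

with $D$ as in (C4). By (B1) and the entropy inequality,

$$
\mathbb E_\pi|\mathsf AD(\sigma-\mathbb E_P\sigma)|^2\le C\|\mathsf AD\|^2\big(K+\mathrm{KL}(\pi|P)\big)=o(K).
$$

Hence $\mathbb E|\mathsf A\sigma'-\mathsf A\sigma|^2=o(K)$ when $\sigma\sim\pi$. Since $\varphi$ is a bounded quadratic form, the law $\pi'$ of $\sigma'$ satisfies $\mathbb E_{\pi'}\varphi=\mathbb E_\pi\varphi+o(K)$.

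The data processing inequality gives $\mathrm{KL}(\pi'|P')\le\mathrm{KL}(\pi|P)$. By the Gibbs variational principle, $\Lambda_{P'}\ge\Lambda_P-o(K)$. Exchanging $P$ and $P'$ proves the lemma. ∎

Now combine Lemma 2 with (C2), $\log\cosh h=h^2/2-\vartheta(h)$ and $T=1-t\varepsilon$. Uniformly in $|\zeta|\le R$,

$$
\log\rho(\zeta)=\Lambda(0)+K\mathcal E(\zeta)+o(K),\qquad \mathcal E(\zeta)=\frac12\zeta^T(W+t)\zeta-\frac{|\zeta|^4}4+\frac{\|\zeta\|_4^4}6. \tag{C5}
$$

### 3. Large fields

Let $|\zeta|>R$. In this subsection the constants do not depend on $R$. We use

$$
e^{\varphi(X)}\le e^{b|X|^2/2}=\mathbb E_p\,e^{\sqrt b\,p\cdot X},
$$

where $p$ is standard Gaussian in $(e^\perp)^K$. Layer $a$ then feels the vector $f^a=\beta e_az+\sqrt b\,p^a$, and $\sum_a|f^a|^2=\beta^2|z|^2+b|p|^2$.

Average over the spins and use (C1). Including the Gaussian weight of $p$, the exponent is at most

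$$
C\varepsilon|z|^2-\frac{1-b}4|p|^2-\Theta,\qquad \Theta=\sum_i\vartheta\big(\xi_i^1\cdot f^1/\sqrt{N_1}\big)\ge0.
$$

If $|p|\ge e_1|z|/2$, then $(1-b)|p|^2/8\ge R^2\varepsilon|z|^2$ for small $\varepsilon$.

Otherwise $|f^1|\ge e_1|z|/2$. The ratio $\vartheta(h)/h^2$ increases with $|h|$, so we can rescale $f^1$ to a sphere of radius $cR$ in the variable $v$ of (C2). Since $|v|^4/4-\|v\|_4^4/6\ge|v|^4/12$, this gives $\Theta\ge cR^2\varepsilon|z|^2$.

Now integrate over $p$ and use $\varepsilon|z|^2=K|\zeta|^2$. For large $R$ we obtain $\rho(\zeta)\le\exp(CK-cR^2K|\zeta|^2)$, and so

$$
\int_{|\zeta|>R}\rho\,d\zeta\le(2\pi/K)^{K/2}\,e^{K(C-cR^4)}. \tag{C6}
$$

### 4. The remaining integral

We separate the finitely many large coordinates of $\zeta$, as in [12]. The other coordinates form a spherical-type model in a field [23]. For any $s$,

$$
\mathcal E(\zeta)=\frac{(t+s)^2}4-\frac12\zeta^T(s-W)\zeta+\frac{\|\zeta\|_4^4}6-\frac14\big(|\zeta|^2-t-s\big)^2. \tag{C7}
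$$

Write $\zeta=(v,\zeta')$ with $v\in\mathbb R^J$, and take $s=g+1/g$. By (C3),

$$
\int e^{-\frac K2\zeta^T(s-W)\zeta}\,d\zeta'=\Big(\frac{2\pi}K\Big)^{K/2}\exp K\Big[-\frac{|v|^2}{2g}-\frac{g^2}4+\frac12\log g+o(1)\Big]. \tag{C8}
$$

Below, masses are measured in units of $e^{\Lambda(0)}(2\pi/K)^{K/2}$. We fix a small $\eta>0$, and write $o_\eta(1)$ for errors that vanish with $\eta$ at fixed $R$.

**Upper bound.** For $|\zeta|\le R$ let $J=\{\mu:|\zeta_\mu|>\eta\}$. Then $|J|\le R^2/\eta^2$ and $\|\zeta'\|_4^4\le\eta^2R^2$.

Drop the last term of (C7), choose $g=\min\{g(|v|^2),1-\eta\}$, and apply (C8). The sum over $J$ and the integral over $v$ contribute only a factor $e^{o(K)}$. Thus the mass of $\mathcal S\cap\{|\zeta|\le R\}$ is at most

$$
\exp K\Big[\sup_{\mathcal S^\eta}F_t+o_\eta(1)+o(1)\Big]. \tag{C9}
$$

**Lower bound.** Given a vector of norm at most $1/\delta$, set to zero its entries of modulus at most $\eta$. If nothing remains, put $\eta$ in the first entry. This moves the vector by at most $2\eta$ in $\|\cdot\|_\infty$. Since $\Phi_t$ is continuous and decreasing, it lowers $F_t$ by at most $o_\eta(1)$.

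Call the result $v$, with support $J$ and $u=|v|^2\ge\eta^2$. Then $g=g(u)$ lies in a compact subset of $(0,1)$.

Under the Gaussian weight in (C8), $\zeta'$ has mean $\mathcal Rj$ and covariance $\mathcal R/K$. By (C3) and (12), with probability at least $1/2$ we have $\|\zeta'\|_\infty\le\eta$ and

$$
|\zeta|^2=u+g+\frac{ug^2}{1-g^2}+o(1)=t+s+o(1).
$$

These points lie in the ball of radius $R$ if $R$ is large in terms of $t$ and $\delta$. On them the last term of (C7) is $o(1)$.

The same argument applies throughout a small fixed cube around $v$ in $\mathbb R^J$. Integrating over that cube, the $3\eta$-neighbourhood of the original vector has mass at least

$$
\exp K\big[F_t-o_\eta(1)-o(1)\big], \tag{C10}
$$

with $F_t$ evaluated at the original vector.

**Conclusion.** We may assume that $\delta$ is small enough for the maximizers of $\Psi_t$ to lie below $\delta^{-2}$. Since $\sup F_t=\max\Psi_t$, the bounds (C6), (C9) and (C10) show that the total mass is $\exp K[\max\Psi_t+o_\eta(1)+o(1)]$.

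Choose $R$ so large that (C6) is less than $e^{-2K/\delta}$ times this total. Then choose $\eta$ small, and finally $\alpha$ small. Dividing (C9) and (C10) by the total mass gives (10) and (11). ∎

## References

[1] D. J. Amit, H. Gutfreund and H. Sompolinsky, Ann. Phys. **173**, 30 (1987).

[2] B. Kosko, IEEE Trans. Syst. Man Cybern. **18**, 49 (1988).

[3] J. Kurchan, L. Peliti and M. Saber, J. Phys. I France **4**, 1627 (1994).

[4] T. Tanaka, S. Kakiya and Y. Kabashima, *Capacity analysis of bidirectional associative memory*, Proc. ICONIP (2000).

[5] A. Barra, G. Catania, A. Decelle and B. Seoane, *Thermodynamics of bidirectional associative memories*, arXiv:2211.09694.

[6] E. Agliari, D. Migliozzi and D. Tantari, *Non-convex multi-species Hopfield models*, arXiv:1807.03609.

[7] E. Agliari et al., *Generalized hetero-associative neural networks*, arXiv:2409.08151.

[8] M. Talagrand, Probab. Theory Relat. Fields **110**, 177 (1998).

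[9] A. Barra, G. Genovese, F. Guerra and D. Tantari, *How glassy are neural networks?*, arXiv:1205.3900.

[10] H. Choo and J. O. Lee, *Free energy and fluctuations of generalized bipartite Sherrington–Kirkpatrick models and generalized Hopfield models*, arXiv:2610.29055.

[11] A. Bovier and V. Gayrard, *The retrieval phase of the Hopfield model: a rigorous analysis of the overlap distribution*, arXiv:cond-mat/9507111.

[12] A. Ali, J. Boursier, H.-B. Chen, F.-H. Ho, V. Issa and J.-C. Mourrat, *Free energy of the Hopfield model*, arXiv:2611.03306.

[13] F. Camilli, P. Contucci and E. Mingione, *The solution of the Hopfield model with Gaussian patterns*, arXiv:2610.32618.

[14] H.-B. Chen, V. Issa and J.-C. Mourrat, *Free energy of non-convex multi-species spin glasses with centered Ising spins*, arXiv:2606.16636.

[15] A. Perry, A. S. Wein, A. S. Bandeira and A. Moitra, Ann. Statist. **46**, 2416 (2018).

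[16] H. Du, H. Hu and S. Lepsveridze, *Optimal spectral algorithms for correlated two-view models in high dimensions*, arXiv:2605.19364.

[17] E. Subag, *TAP approach for multi-species spherical spin glasses I: general theory*, arXiv:2111.07132.

[18] S. Chatterjee, *A simple invariance theorem*, arXiv:math/0508213.

[19] R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018).

[20] J. W. Silverstein and Z. D. Bai, J. Multivariate Anal. **54**, 175 (1995).

[21] J. W. Silverstein and S.-I. Choi, J. Multivariate Anal. **54**, 295 (1995).

[22] Z. D. Bai and J. W. Silverstein, Ann. Probab. **26**, 316 (1998).

[23] J. M. Kosterlitz, D. J. Thouless and R. C. Jones, Phys. Rev. Lett. **36**, 1217 (1976).
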